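\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title[Sutured Kuperberg invariants]{A short proof of invariance for sutured Kuperberg invariants}
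\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Neumann associated an invariant of balanced sutured 3-manifolds with a $\Spinc$ structure to every involutive Hopf superalgebra with a compatible relative integral and cointegral. We give a short proof that it is well defined. We show that the defining tensor network can always be evaluated in a subquotient whose integral and cointegral are cyclic, and that its arcs and basepoints only serve to select a cocycle. Invariance then follows from Kuperberg's identities on ordinary Heegaard diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuperberg \cite{Kup1} obtained an invariant of closed oriented 3-manifolds from a finite dimensional involutive Hopf algebra in characteristic zero. On a Heegaard diagram, one comultiplies a cointegral along each $\alpha$-curve, multiplies the resulting factors along each $\beta$-curve, and applies an integral. The proof of invariance is short. The integral and the cointegral are cyclic and fixed by the antipode, so basepoints and orientations on the curves play no role, and each Heegaard move becomes a one-line identity.

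L\'opez Neumann \cite{LN1} extended this construction to balanced sutured manifolds and to involutive Hopf superalgebras $H$ that may be non-unimodular or infinite dimensional. There the cointegral and the integral are relative to two Hopf subalgebras $A,B\subset H$, and they need not be cyclic. The Heegaard diagram is accordingly extended by two systems of arcs, each curve and arc is labelled by a dual homology class, and basepoints are placed by means of a multipoint. The proof of invariance has to follow this structure through every move.

In this paper we remove that structure by algebra, before making any move.

\subsection{Main results}

The following is \cite[Theorem 1]{LN1}, stated together with the properties by which the invariant is defined there. The notation is recalled in Sections \ref{sec:algebra}--\ref{sec:invariant}.

\begin{Theorem}\label{thm:main}
Let $H$ be an involutive Hopf superalgebra of any dimension over a field $\kk$, with a relative right cointegral over $A$ and a compatible relative right integral over $B$. Consider tuples formed by a balanced sutured manifold $(M,\gamma)$, a structure $\fs\in\Spinc(M,\gamma)$, an orientation $\omega$ of $H_*(M,R_-;\RR)$ and a homomorphism $\rho:H_1(M)\to G(A\ot B^*)$. Such tuples have a diffeomorphism invariant $I_H^\rho(M,\gamma,\fs,\omega)\in\kk$ with the following properties.
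\begin{enumerate}
\item If $R_-$ and $R_+$ are connected, then
\[ I_H^\rho(M,\gamma,\fs,\omega)=\zeta_{\fs,\bx}\,Z_H^\rho(\HH,\bx,\omega) \]
for every ordered, oriented, extended Heegaard diagram $\HH$ and every multipoint $\bx$.
\item It is unchanged by attaching product one-handles along the sutures, for any extension of $\rho$, and it is multiplicative under disjoint union.
\end{enumerate}
\end{Theorem}

The proof rests on one observation. Let $J$ be the image of the Hopf kernel of $H\to A$ in the Hopf cokernel of $B\to H$. The two group-likes that measure the failure of cyclicity become trivial in $J$, so $J$ satisfies Kuperberg's identities up to a sign. What remains of $\rho$ is an action $\Theta$ of $H_1(M)$ on $J$, which scales the integral and the cointegral by a character $r$. We represent $\Theta$ by a 1-cocycle $\theta$ on $M$, and $\fs$ by an Euler chain $E_\fs$. The invariant is
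\[ I=\pm\, r(\theta(E_\fs))^{-1}\,Z(\HH,\theta), \]
where $Z(\HH,\theta)$ is Kuperberg's contraction for $J$ on an \emph{ordinary} Heegaard diagram, with each crossing twisted by the value of $\theta$ on the flow line through it. This expression does not depend on $\theta$. One choice of $\theta$ gives the formula of \cite{LN1}, and other choices make the twisting invisible in a given Heegaard move.

The formula also yields the second theorem of \cite{LN1}. Let $H_n$ be the Borel subalgebra of $U_q(\mathfrak{gl}(1|1))$ at a root of unity of order $n$. For this algebra, $\rho$ amounts to a character $\rho_K$ of $H_1(M)$ with values in the $n$-th roots of unity.

\begin{Theorem}\label{thm:torsion}
There is a unique $I_{H_0}(M,\gamma,\fs,\omega)\in\ZZ[H_1(M)]$ whose image under $\rho_K$ is $I^\rho_{H_n}(M,\gamma,\fs,\omega)$ for all $n\geq 1$ and all $\rho$. Up to a factor in $\pm H_1(M)$, it is the Reidemeister torsion $\tau(M,R_-)$.
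\end{Theorem}

\subsection{Comparison to previous works}

Both theorems are due to L\'opez Neumann, and the proof in \cite{LN1} is the only earlier proof of Theorem \ref{thm:main} that we know. We use the same published results on Heegaard diagrams, listed in Subsection \ref{subs:diagrams}, and no result of \cite{LN1}. The following steps of that proof are no longer needed:
\begin{itemize}
\item the Reidemeister--Singer theorems for cut systems and for extended diagrams;
\item invariance under isotopies and slides of arcs, and the transformation rule for dual classes;
\item the change-of-basepoint formula, and its cancellation against changes of multipoint and of orientation;
\item the separate construction for disconnected $R_-$.
\end{itemize}
In addition, the diagrams in a sequence of moves are not required to have multipoints.

The closest work to our argument is \cite{LN2}. There the invariant of a semidirect product $\kk[\Aut(J)]\ltimes J$ is rewritten as a Kuperberg contraction for $J$ twisted by Fox calculus, still on extended diagrams. Step 1 in the proof of Proposition \ref{prop:comparison} is a computation of the same kind, and the exterior algebra argument of Section \ref{sec:torsion} also comes from \cite{LN2}. What we add is that \emph{every} compatible pair reduces to a twisted contraction, and that this contraction has a direct proof of invariance.

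The identities used for the Heegaard moves are Kuperberg's \cite{Kup1}. They were adapted to flat bundles by Virelizier \cite{Vir}, and to symmetric monoidal categories by Kashaev and Virelizier \cite{KV}. Normalizing by an Euler chain is Turaev's idea \cite{Tur}, carried over to sutured torsion in \cite{FJR}. We use it in the Morse-theoretic form of Hutchings and Lee \cite[Section 2.2]{HL}.

\subsection{Structure of the paper}

In Section \ref{sec:algebra} we construct $J$ and its automorphisms. Section \ref{sec:topology} fixes the topological notation. In Section \ref{sec:invariant} we define the invariant and identify it with the formula of \cite{LN1}. Invariance is proved in Section \ref{sec:proof}, and Theorem \ref{thm:torsion} in Section \ref{sec:torsion}.

\section{Algebraic preliminaries}\label{sec:algebra}

Let $(H,m,1,\Delta,\epsilon,S)$ be a Hopf superalgebra with $S^2=\id$. Permutations of tensor factors, including those in $m^\op$ and $\Delta^\op$, carry Koszul signs. As in \cite{LN1}, tensor products of maps are evaluated factor by factor, with no further sign. Group-likes and characters are even, and $*$ denotes convolution.

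\subsection{Relative integrals and cointegrals}

We write out the hypotheses of Theorem \ref{thm:main}. There are Hopf subalgebras $A,B\subset H$ with Hopf retractions $\pi_A,\pi_B$. The subalgebra $B$ is central, and $\pi_A$ is cocentral, meaning that $(\pi_A\ot\id)\Delta=(\pi_A\ot\id)\Delta^\op$. The relative cointegral $\iota:A\to H$ and the relative integral $\mu:H\to B$ are homogeneous linear maps such that
\begin{align}
(\pi_A\ot\id)\Delta\iota&=(\id\ot\iota)\Delta, & \iota(a)y&=\iota(a\,\pi_A(y)),\label{eq:iota}\\
(\mu\ot\id)\Delta&=\Delta\mu, & \mu(zy)&=z\,\mu(y),\label{eq:mu}
\end{align}
for $a\in A$, $y\in H$, $z\in B$. Compatibility means that there are a group-like $b\in B$ and a character $a^*$ of $A$ such that, with $\Delta_{a^*}=(a^*\pi_A)*\id$,
\[
\begin{array}{ll@{\qquad}ll}
\text{(C1)} & \mu(by)=(-1)^{|\mu|}S\mu S(y), & \text{(C2)} & \Delta_{a^*}\iota=(-1)^{|\iota|}S\iota S,\\[3pt]
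\text{(C3)} & \mu m^\op=\mu m(\id\ot\Delta_{a^*}), & \text{(C4)} & \Delta^\op\iota(a)=(1\ot b)\Delta\iota(a),\\[3pt]
\text{(C5)} & \pi_B(a)=\epsilon(a)1, & \text{(C6)} & \epsilon\mu\iota(1)=1.
\end{array}
\]
We write $G(A)$ for the group-likes of $A$ and $G(B^*)$ for the characters of $B$, and $G(A\ot B^*)$ stands for $G(A)\times G(B^*)$. Characters of $B$ are extended to $H$ through $\pi_B$.

Put $c=\iota(1)$ and $\lambda=\epsilon\mu$. They have the same parity by (C6), and we set $\sigma=(-1)^{|c|}$. The first equation of \eqref{eq:mu} gives $\mu=\lambda*\id$. Together with \eqref{eq:iota}, this shows that
\begin{equation}\label{eq:split}
\iota(g)=cg,\qquad \chi\mu=\lambda*\chi\qquad\text{for } g\in G(A),\ \chi\in G(B^*).
\end{equation}

\subsection{The subquotient}

Let $B^+=B\cap\ker\epsilon$, and set
\[ L=\{y\in H : (\pi_A\ot\id)\Delta y=1\ot y\},\qquad J=\text{the image of $L$ in } H/B^+H. \]

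\begin{lemma}\label{lem:J}
The space $J$ is an involutive Hopf superalgebra. The element $c$ and the functional $\lambda$ pass to $J$, where $\lambda(c)=1$ and, for all $y\in J$,
\begin{gather}
cy=\epsilon(y)c,\qquad (\lambda\ot\id)\Delta y=\lambda(y)1,\label{eq:integral}\\
\Delta^\op c=\Delta c,\qquad \lambda m^\op=\lambda m,\qquad Sc=\sigma c,\qquad \lambda S=\sigma\lambda.\label{eq:cyclic}
\end{gather}
\end{lemma}

\begin{proof}
The space $L$ is a graded subalgebra, and $\Delta L\subset L\ot H$ by coassociativity. By cocentrality, $L$ is also defined by the equation $(\id\ot\pi_A)\Delta y=y\ot1$. Hence $\Delta L\subset H\ot L$ and $SL\subset L$, so $L$ is a Hopf subalgebra. Since $B$ is central, $B^+H$ is a Hopf ideal. Thus $J$ is a Hopf superalgebra with $S^2=\id$.

We have $c\in L$ by \eqref{eq:iota}, $\lambda(B^+H)=0$ by \eqref{eq:mu}, and $\lambda(c)=1$ by (C6). For $y\in L$ we have $\pi_A(y)=\epsilon(y)1$ and $\Delta_{a^*}y=y$. Modulo $B^+H$ we have $\mu(y)\equiv\lambda(y)1$ and $b\equiv 1$. With these substitutions, the equations $cy=\iota\pi_A(y)$ and $\lambda*\id=\mu$ become \eqref{eq:integral}, while (C4) and (C3) give the first two equations of \eqref{eq:cyclic}. The last two hold already in $H$: evaluate (C2) at $1$, and apply $\epsilon$ to (C1).
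\end{proof}

For $g\in G(A)$ and $\chi\in G(B^*)$, consider the Hopf automorphisms of $H$ given by
\[ \Ad_g(y)=gyg^{-1},\qquad C_\chi=\chi*\id*\chi^{-1}. \]
Since $\chi\,\Ad_g=\chi$, the map $\Ad_g$ commutes with $\id*\chi$ and with $C_\chi$.

\begin{lemma}\label{lem:eigen}
Both maps induce automorphisms of $J$, and
\[ \Ad_g(c)=a^*(g)c,\quad \lambda\,\Ad_g=a^*(g)\lambda,\quad C_\chi(c)=\chi(b)c,\quad \lambda\, C_\chi=\chi(b)\lambda. \]
\end{lemma}

\begin{proof}
The map $\Ad_g$ fixes $B$ and preserves the equation defining $L$. The map $C_\chi$ preserves every subcoalgebra, in particular $B$ and $L$. So both act on $J$. Each of the four equations comes from one axiom, by way of \eqref{eq:split}.
\begin{itemize}
\item Evaluating (C2) at $g$ gives $a^*(g)cg=\sigma S(cg^{-1})=gc$.
\item Evaluating (C3) at $yg^{-1}\ot g$ gives $\lambda(gyg^{-1})=a^*(g)\lambda(y)$.
\item Applying $\id\ot\chi$ to (C4) gives $(\chi*\id)(c)=\chi(b)(\id*\chi)(c)$. Now apply $\id*\chi^{-1}$.
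\item Applying $\chi$ to (C1) gives $\chi(b)\,\lambda*\chi=\sigma(\lambda*\chi^{-1})S=\chi*\lambda$.\qedhere
\end{itemize}
\end{proof}

Given $\rho=(\varphi,\psi):H_1(M)\to G(A)\times G(B^*)$, the maps $\Ad_{\varphi(h)}$ and $C_{\psi(h)}$ generate an abelian subgroup $G\subset\Aut(J)$. By Lemma \ref{lem:eigen} there is a character $r:G\to\kk^\times$ with
\begin{equation}\label{eq:r}
\phi(c)=r(\phi)c,\qquad \lambda\phi=r(\phi)\lambda\qquad(\phi\in G).
\end{equation}
We define a homomorphism $\Theta:H_1(M)\to G$ by
\begin{equation}\label{eq:Theta}
\Theta(h)=\Ad_{\varphi(h)}^{-1}\,C_{\psi(h)},\qquad\text{so that}\qquad r\Theta(h)=a^*(\varphi(h))^{-1}\,\psi(h)(b).
\end{equation}

\section{Sutured manifolds and Heegaard diagrams}\label{sec:topology}

We use the terminology of \cite{Juh}, and we write chains and homology additively. Let $(M,\gamma)$ be a balanced sutured manifold. All vector fields on $M$ restrict on $\partial M$ to a fixed field that enters along $R_-$, exits along $R_+$, and runs from $R_-$ to $R_+$ along $\gamma$. A $\Spinc$ structure is a nowhere zero field, up to homotopy through such fields outside a ball.

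\subsection{Heegaard diagrams}\label{subs:diagrams}

Let $\HH=(\Sigma,\bal,\bbe)$ be a Heegaard diagram embedded in $M$, with closed curves $\alpha_1,\dots,\alpha_d$ transverse to $\beta_1,\dots,\beta_d$. Consider a Morse function that has $R_-,\Sigma,R_+$ as level sets, and whose critical points are $P_1,\dots,P_d$, of index one below $\Sigma$, and $Q_1,\dots,Q_d$, of index two above $\Sigma$. A \emph{gradient of $\HH$} is a gradient-like field $\xi$ of such a function for which the ascending disk of $P_i$ meets $\Sigma$ in $\alpha_i$ and the descending disk of $Q_j$ meets $\Sigma$ in $\beta_j$.

Each crossing $x\in\alpha_i\cap\beta_j$ lies on a flow line $e_x$ from $P_i$ to $Q_j$. These lines and the critical points form a graph $\Gamma\subset M$. A loop in $\Gamma$ is homotopic, through the disks, to a loop in $\bal\cup\bbe$ that changes curves at the same crossings. So the map $H_1(\Gamma)\to H_1(M)$ depends only on $\HH$. A \emph{multipoint} $\bx$ is a set of crossings with exactly one on each curve, and we put $e_\bx=\sum_{x\in\bx}e_x$.

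Besides elementary Morse theory \cite{Mil}, we use three published facts.
\begin{itemize}
\item[(T1)] Heegaard diagrams of $(M,\gamma)$ exist \cite[Section 2]{Juh}. Any two are related by isotopies of $\bal$ or $\bbe$, handleslides, stabilizations and their inverses, and isotopies of the whole diagram in $M$ \cite[Proposition 2.36]{JTZ}.
\item[(T2)] Every diagram has a gradient \cite[Proposition 6.17]{JTZ}.
\item[(T3)] Given a multipoint $\bx$, a gradient can be made nowhere zero by changing it in disjoint balls around the lines $e_x$, $x\in\bx$. The resulting $\Spinc$ structure $s(\bx)$ is determined by $\HH$ and $\bx$ (\cite[Section 2.6]{OS}, \cite[Section 4]{Juh}).
\end{itemize}

\subsection{Euler chains}

Let $\xi,\xi'$ be vector fields with nondegenerate zeros. The zero set of a generic homotopy from $\xi$ to $\xi'$ is an oriented 1-manifold in $M\times[0,1]$. Its projection to $M$ defines
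\[ E(\xi,\xi')\in C_1(M)/\partial C_2(M), \]
whose boundary is the signed zero set of $\xi'$ minus that of $\xi$. Any two homotopies are homotopic, so $E(\xi,\xi')$ is well defined, and $E(\xi,\xi'')=E(\xi,\xi')+E(\xi',\xi'')$. If the fields agree outside some disjoint balls, then $E(\xi,\xi')$ is carried by these balls, and so is determined by its boundary.

If $w,w'$ represent $\fs,\fs'$, the Poincar\'e dual of their difference class is $PD[\fs-\fs']=E(w',w)$. The \emph{Euler chain} of $\fs$ with respect to a gradient $\xi$ is $E_\fs=E(w,\xi)$. It satisfies
\begin{equation}\label{eq:boundary}
\partial E_\fs=\sum_j Q_j-\sum_i P_i .
\end{equation}
The remark about balls gives $E_{s(\bx)}=e_\bx$. Therefore
\begin{equation}\label{eq:Ex}
E_\fs=e_\bx-h_{\fs,\bx},\qquad\text{where } h_{\fs,\bx}=PD[\fs-s(\bx)].
\end{equation}
The sign of $\fs-\fs'$ is a convention. Ours gives $PD[s(\bx)-s(\by)]=e_\by-e_\bx$, the class of a cycle that goes from $\bx$ to $\by$ along $\bal$ and returns along $\bbe$. This agrees with \cite{LN1}.

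\subsection{Homology orientations}

Order and orient the curves. Let $m_x=(-1)^{\epsilon_x}$, with $\epsilon_x\in\{0,1\}$, be the sign with which a crossing $x$ contributes to $\alpha\cdot\beta$. The real Morse complex of $(M,R_-)$ then has the ordered basis $(P_1,\dots,P_d,Q_1,\dots,Q_d)$, with $\partial Q_j=\sum_i(\alpha_i\cdot\beta_j)P_i$.

Take families of cycles $h^1,h^2$ in degrees one and two such that $(h^1,h^2)$ represents a basis of homology that is positive for $\omega$. Complete $h^2$ to a basis $(h^2,k)$ of the 2-chains. We put $\delta_\omega=1$ if $(h^1,\partial k,h^2,k)$ has the same orientation as the basis of critical points, and $\delta_\omega=\sigma$ otherwise. This is the sign used in \cite{LN1}, following \cite[Section 2.4]{FJR}.

\section{The invariant}\label{sec:invariant}

\subsection{Construction of the invariant}

Choose a diagram $\HH$ with ordered, oriented, based curves, and a gradient $\xi$. Choose also a singular 1-cocycle $\theta$ on $M$, with values in $G$, that represents $\Theta\in H^1(M;G)$. Define $W:J^{\ot d}\to J^{\ot d}$ by three operations.
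\begin{enumerate}
\item Comultiply the $i$-th input into one factor for each crossing on $\alpha_i$, in the order in which the crossings are met from the basepoint.
\item Apply $S^{\epsilon_x}\theta(e_x)$ to the factor at each crossing $x$.
\item Multiply the factors along $\beta_j$, in order from the basepoint, to get the $j$-th output.
\end{enumerate}
An empty coproduct is $\epsilon$ and an empty product is $1$. We set
\begin{equation}\label{eq:I}
Z(\HH,\theta)=\lambda^{\ot d}\,W(c^{\ot d}),\qquad I=\delta_\omega\; r(\theta(E_\fs))^{-1}\,Z(\HH,\theta).
\end{equation}

\begin{theorem}\label{thm:invariance}
The scalar $I$ depends only on $(M,\gamma,\fs,\omega,\rho)$.
\end{theorem}

The proof is in Section \ref{sec:proof}, and it does not use the rest of the present section. We denote the scalar by $I_H^\rho(M,\gamma,\fs,\omega)$. A diffeomorphism transports all the choices, so this is a diffeomorphism invariant. To obtain Theorem \ref{thm:main}, it remains to check properties (1) and (2).

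\subsection{The formula on extended diagrams}

Suppose that $R_-$ and $R_+$ are connected. (In \cite{LN1} this is stated for $R_-$ only, but the classes $\beta^*$ below require it for $R_+$ as well.) We recall the formula given there.

An \emph{extended} diagram enlarges $\bal$ to a system $\bal^e$ of disjoint oriented curves and proper arcs. The arcs cut into a disk the surface obtained from $\Sigma$ by surgery on $\bal$, and they are ordered after the curves. The system $\bbe^e\supset\bbe$ is defined in the same way. The members of $\bal^e$ span disks that cut the lower compression body into a ball. The basis dual to these disks gives classes $\alpha^*\in H_1(M)$, and likewise $\bbe^e$ gives classes $\beta^*$. Thus, by definition, every cycle $z$ in $\Sigma$ satisfies
\begin{equation}\label{eq:dual}
[z]=\sum_{\alpha\in\bal^e}(\alpha\cdot z)\,\alpha^*=\sum_{\beta\in\bbe^e}(z\cdot\beta)\,\beta^*\quad\text{in } H_1(M).
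\end{equation}

For a crossing $x\in\alpha\cap\beta$, let $p(x)\in\alpha$ and $q(x)\in\beta$ lie just before $x$ if $m_x=1$, and just after $x$ if $m_x=-1$. Given a multipoint $\bx$, base the closed curves at the points $p(x),q(x)$ with $x\in\bx$, and base each arc at its initial point. Perform the three operations above in $H$, on all curves and arcs, with $S^{\epsilon_x}$ alone at the crossings. The input on $\alpha$ is $\iota(\varphi(\alpha^*))$ for a curve and $\varphi(\alpha^*)$ for an arc. The functional on $\beta$ is $\psi(\beta^*)\mu$ for a curve and $\psi(\beta^*)$ for an arc. The resulting scalar, multiplied by $\delta_\omega$, is $Z_H^\rho(\HH,\bx,\omega)$. Finally,
\[ \zeta_{\fs,\bx}=a^*(\varphi(h_{\fs,\bx}))^{-1}\,\psi(h_{\fs,\bx})(b), \]
which is $r\Theta(h_{\fs,\bx})$ by \eqref{eq:Theta}.

\begin{proposition}\label{prop:comparison}
For a suitable cocycle $\theta$, one has $\zeta_{\fs,\bx}\,Z_H^\rho(\HH,\bx,\omega)=I$.
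\end{proposition}

\begin{proof}
We use a telescoping identity twice. In any algebra, take elements $y_k$, units $g_k$ and signs $m_k$, for $1\leq k\leq n$. Put $s_k=g_1^{m_1}\cdots g_k^{m_k}$, with $s_0=1$, and
\[ (y_k',t_k)=\begin{cases}(y_kg_k,\ s_{k-1})&\text{if } m_k=1,\\ (g_k^{-1}y_k,\ s_k)&\text{if } m_k=-1.\end{cases} \]
Then $t_ky_kt_k^{-1}=s_{k-1}y_k's_k^{-1}$, and hence
\begin{equation}\label{eq:telescope}
y_1'\cdots y_n'=(t_1y_1t_1^{-1})\cdots(t_ny_nt_n^{-1})\,s_n .
\end{equation}
For $x\in\alpha\cap\beta$, let $u_x$ be the signed sum of the dual classes of the members of $\bal^e$ that $\beta$ crosses between its basepoint and $q(x)$. Let $v_x$ be the signed sum of the dual classes of the members of $\bbe^e$ that $\alpha$ crosses between its basepoint and $p(x)$. The full sum along a closed curve is zero by \eqref{eq:dual}, since the curve bounds a disk in $M$. In particular, $u_x=v_x=0$ for $x\in\bx$.

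\smallskip
\emph{Step 1: removing the group-likes.} By \eqref{eq:split}, the input on $\alpha$ is $cg$ or $1\cdot g$, where $g=\varphi(\alpha^*)$. So a positive crossing contributes a factor $yg$ and a negative one contributes $g^{-1}S(y)$, where $y$ is a factor of the coproduct of $c$ or of $1$. Apply \eqref{eq:telescope} in $H$ to the product along each $\beta$. On a closed curve, $s_n=1$. On an arc, $s_n\in G(A)$ can be dropped, because $\psi(\beta^*)$ is multiplicative and is trivial on $G(A)$ by (C5). The inputs are now $c$ and $1$, and the crossing $x$ carries $\Ad_{\varphi(u_x)}S^{\epsilon_x}$. The $\alpha$-arcs have input $1$, so we erase them.

\smallskip
\emph{Step 2: removing the characters.} By \eqref{eq:split}, the functional on $\beta$ is $\lambda\circ(\id*\chi)$ or $\epsilon\circ(\id*\chi)$, where $\chi=\psi(\beta^*)$. Since $\id*\chi$ is an algebra map, we may apply it to each factor along $\beta$ instead. It commutes with $\Ad_{\varphi(u_x)}$, and $(\id*\chi)S=S(\chi^{-1}*\id)$. So the $k$-th of the $n$ factors along a curve $\alpha$ is first acted on by $\id*\chi_k$ or by $\chi_k^{-1}*\id$, according to the sign of the crossing. Here $\chi_k$ is the character of the $k$-th curve or arc crossed.

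The resulting map $H\to H^{\ot n}$ is the left side of \eqref{eq:telescope} in the convolution algebra $\mathrm{Hom}(H,H^{\ot n})$, with $g_k=\chi_k$ and with $y_k$ the inclusion of the $k$-th tensor factor. As $\alpha$ is closed, $s_n$ is the unit. The right side is therefore the iterated coproduct followed by $C_{\psi(v_x)}$ at each crossing $x$. The functionals are now $\lambda$ and $\epsilon$. The $\beta$-arcs have functional $\epsilon$, so we erase them by the counit axiom.

What is left is a network on the ordinary diagram, with inputs $c$, functionals $\lambda$, and the map $S^{\epsilon_x}\theta_x$ at each crossing, where
\[ \theta_x=\Ad_{\varphi(u_x)}\,C_{\psi(v_x)}. \]
By Lemmas \ref{lem:J} and \ref{lem:eigen} it can be evaluated in $J$.

\smallskip
\emph{Step 3: the labels come from a cocycle.} Let $z=\sum n_xe_x$ be a cycle in $\Gamma$. Take, with multiplicity $n_x$, the path in $\bal$ from the basepoint to $p(x)$. The points $p(x)$ with $x$ on a given curve $\beta$ all lie on the left of $\beta$. So this chain can be closed up along parallel copies of the $\beta$-curves, which miss $\bbe^e$. We obtain a cycle homologous to $z$, and \eqref{eq:dual} gives $\sum n_xv_x=[z]$. Likewise, the points $q(x)$ lie on the right of the $\alpha$-curves, and the paths in $\bbe$ close up to a cycle homologous to $-z$. Hence $\sum n_xu_x=-[z]$.

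It follows that $\prod\theta_x^{n_x}=\Theta([z])$. So the cochains $\theta_x$ and $\theta(e_x)$ on $\Gamma$ differ by a coboundary, and we can change $\theta$ by a coboundary to get $\theta(e_x)=\theta_x$ for all $x$. Then $Z_H^\rho(\HH,\bx,\omega)=\delta_\omega Z(\HH,\theta)$. Moreover $\theta(e_\bx)=1$, so \eqref{eq:Ex} gives $r(\theta(E_\fs))^{-1}=\zeta_{\fs,\bx}$.
\end{proof}

\subsection{The disconnected case}

Formula \eqref{eq:I} needs no connectedness, and property (2) can be read from it. Attaching a product one-handle adds a band to $\Sigma$ along its boundary. The gradient and a field representing $\fs$ extend vertically over the handle, and $\theta$ extends to a cocycle for any given extension of $\rho$. The curves, the flow lines, the Euler chain and the Morse complex stay the same, and so does $I$. For a disjoint union, all three factors of $I$ are multiplicative, when $\omega$ is obtained by concatenating bases in each degree. These are the two rules by which \cite{LN1} extends the invariant beyond the connected case.

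\section{Proof of invariance}\label{sec:proof}

\begin{lemma}\label{lem:choices}
For fixed $\HH$ and $\xi$, the scalar $I$ is independent of $\theta$ and of the basepoints, orientations and ordering of the curves.
\end{lemma}

\begin{proof}
Multiply $\theta$ by the coboundary of $f:M\to G$. Each $\theta(e_x)$ is multiplied by $f(Q_j)f(P_i)^{-1}$. Hopf automorphisms pass through coproducts and products, so by \eqref{eq:r} the scalar $Z$ is multiplied by $\prod_j r(f(Q_j))\prod_i r(f(P_i))^{-1}$. By \eqref{eq:boundary}, so is $r(\theta(E_\fs))$.

The first two equations of \eqref{eq:cyclic} show that basepoints do not matter. Since $S$ is an involution that reverses products and coproducts, reversing a curve composes the corresponding input or output of $W$ with $S$. This multiplies $Z$ by $\sigma$, by \eqref{eq:cyclic}. Exchanging two curves exchanges two copies of $c$ or of $\lambda$, which also multiplies $Z$ by $\sigma$. In both cases $\delta_\omega$ is multiplied by $\sigma$ as well.
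\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
By (T1) and (T2), we have to treat the choice of $\xi$ and four moves. In each case, Lemma \ref{lem:choices} lets us make the remaining choices as we wish.

Isotopies of curves and handleslides are realized by changing $\xi$ in a thin region between two regular levels, keeping it gradient-like for the same function \cite[Sections 4 and 7]{Mil}. The linear homotopy between the two fields has stationary zeros, so $E_\fs$ does not change. The basis of the Morse complex changes at most by an elementary matrix, so $\delta_\omega$ does not change. For these two moves we therefore only need to examine $Z$.

\smallskip
(1) \emph{Isotopy of curves.} Start with any gradient. The flow lines move by homotopies with fixed ends, which preserve $\theta(e_x)$, except when two crossings are created or cancelled. These two crossings have opposite signs and homotopic flow lines, so they have a common label $\phi\in G$. Orient the two curves so that both meet the positive crossing immediately before the negative one. The pair contributes $m(\phi\ot S\phi)\Delta=1\cdot\epsilon$, so it can be erased.

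\smallskip
(2) \emph{Choice of gradient.} By \eqref{eq:boundary}, each component of $\Sigma$ contains equally many $\alpha$-curves and $\beta$-curves. Finger moves therefore create a multipoint $\bx$, and by (1) they do not change the value of $I$ computed from either of two given gradients. By \eqref{eq:Ex},
\[ I=\delta_\omega\cdot r\Theta(h_{\fs,\bx})\cdot\prod_{x\in\bx}r(\theta(e_x))^{-1}\cdot Z(\HH,\theta). \]
The class $h_{\fs,\bx}$ is independent of the gradient by (T3). So is the map $H_1(\Gamma)\to H_1(M)$. We may thus choose cocycles that give the same labels $\theta(e_x)$ for both gradients, and the two values of $I$ agree.

\smallskip
(3) \emph{Handleslide.} Slide $\alpha_2$ over $\alpha_1$ along an arc, which by (1) we may assume to be disjoint from $\bbe$. The old flow lines persist. Next to each crossing $x$ on $\alpha_1$ there is a new crossing $x'$ on the new curve $\alpha_2'$. Its flow line is homotopic to $\eta$ followed by $e_x$, where $\eta$ is the path from $P_2$ to $P_1$ through the two disks and the arc. The ends of $\eta$ are distinct, so we may choose $\theta$ with $\theta(\eta)=1$. Then $x$ and $x'$ have the same label.

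Orient $\alpha_1$ so that its parallel copy lies on its left, and base $\alpha_1$ and $\alpha_2$ at the ends of the arc. Choose the remaining orientations and the basepoint of $\alpha_2'$ so that $\alpha_2'$ follows first $\alpha_1$ and then $\alpha_2$. A $\beta$-curve meets $x$ just before $x'$ if these crossings are positive, and just after $x'$ if they are negative. As $S$ reverses products, the pair contributes $S^{\epsilon_x}\theta(e_x)\,m$ in both cases. Since $\Delta$ is multiplicative, the new map is $W\circ T$, where $T=(m\ot\id)(\id\ot\Delta)$ acts on the first two inputs. By \eqref{eq:integral}, $T(c\ot c)=c\ot c$.

For a slide of $\beta_2$ over $\beta_1$, make the same choices, but with the parallel copy on the right of $\beta_1$. Each pair of crossings then contributes $\Delta\,S^{\epsilon_x}\theta(e_x)$. The new map is $T'\circ W$, where $T'=(\id\ot m)(\Delta\ot\id)$ acts on the first two outputs. By \eqref{eq:integral}, $(\lambda\ot\lambda)T'=\lambda\ot\lambda$.

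\smallskip
(4) \emph{Stabilization.} This is realized by creating two zeros $P_{d+1},Q_{d+1}$, joined by a single flow line $e_x$, in a ball disjoint from $\Gamma$. The chain $E(\xi,\xi')$ is carried by the ball and has boundary $Q_{d+1}-P_{d+1}$. So $E_\fs$ becomes $E_\fs+e_x$. Orient the new curves so that $x$ is positive. Then $\partial Q_{d+1}=P_{d+1}$, and appending $Q_{d+1}$ to the family $k$ shows that $\delta_\omega$ is unchanged. The scalar $Z$ is multiplied by $\lambda(\theta(e_x)c)=r(\theta(e_x))$, so $I$ is unchanged.

\smallskip
(5) \emph{Isotopy in $M$.} An ambient isotopy transports $\HH$, $\xi$ and $\theta$. It preserves $\fs$, $\omega$ and the class of $\theta$, so it preserves $I$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Reidemeister torsion}\label{sec:torsion}

The algebra $H_n$ is generated over $\CC$ by an even group-like $K$ and an odd element $X$, with
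\[ KX=XK,\qquad X^2=0,\qquad K^n=1,\qquad \Delta X=K\ot X+X\ot 1. \]
Here $A=\CC$, the subalgebra $B$ is generated by $b=K$, and $c=\frac1n\sum_{i=0}^{n-1}K^iX$. The integral is given by $\mu(K^iX)=K^i$ and $\mu(K^i)=0$. We put $\rho_K(h)=\psi(h)(K)$, and we write $t^h$ for the element $h$ of the group ring $\ZZ[H_1(M)]$.

Since $(M,R_-)$ has only handles of index one and two, $\tau(M,R_-)$ is the determinant of the boundary map in the handle complex of the maximal abelian cover. We regard chains as a right module, so that $t^h$ acts by the deck transformation $-h$. The opposite convention replaces $t^h$ by $t^{-h}$, which amounts to exchanging $R_-$ and $R_+$.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Choose a cocycle $\ell$ with values in $H_1(M)$ that sends each cycle to its class, and take $\theta=\Theta\circ\ell$. Define a matrix $D$ by
\[ D_{ij}=\sum_{x\in\alpha_i\cap\beta_j}m_x\,t^{\ell(e_x)}. \]
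We have $J=H_n/(K-1)$, the exterior algebra on the primitive element $X$. In it, $c=X$, $\lambda(X)=1$ and $\Theta(h)X=\rho_K(h)X$. As $J$ is supercommutative, $W$ is an algebra endomorphism of $J^{\ot d}=\Lambda(X_1,\dots,X_d)$. It sends $X_i$ to $\sum_j\rho_K(D_{ij})X_j$, so $Z(\HH,\theta)=\rho_K(\det D)$. By \eqref{eq:I}, the element
\[ I_{H_0}=\delta_\omega\,t^{-\ell(E_\fs)}\det D \]
has the required images. It is unique because characters of finite order separate the elements of $\ZZ[H_1(M)]$.

Finally, fix a point in each component of $M$ and a lift of it to the cover. Lift each critical point along a path from that point on which $\ell$ vanishes. The lift of $e_x$ that ends at the chosen lift of $Q_j$ starts at the translate by $-\ell(e_x)$ of the chosen lift of $P_i$. So $D$ is the matrix of the boundary map, and $\det D$ represents $\tau(M,R_-)$.
\end{proof}

On an extended diagram, Step 3 in the proof of Proposition \ref{prop:comparison} allows us to take $\ell(e_x)=v_x$. Then $D$ is the matrix of Fox derivatives used in \cite{LN1}.

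\begin{thebibliography}{99}

\bibitem{FJR}
S.~Friedl, A.~Juh\'asz, and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478.

\bibitem{HL}
M.~Hutchings and Y.-J. Lee, \emph{Circle-valued Morse theory and Reidemeister torsion}, Geom. Topol. \textbf{3} (1999), 369--396.

\bibitem{Juh}
A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem{JTZ}
A.~Juh\'asz, D.~P. Thurston, and I.~Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338; arXiv:1210.4996. Numbering as cited in \cite{LN1}.

\bibitem{KV}
R.~Kashaev and A.~Virelizier, \emph{Generalized Kuperberg invariants of 3-manifolds}, Algebr. Geom. Topol. \textbf{19} (2019), 2575--2624.

\bibitem{Kup1}
G.~Kuperberg, \emph{Involutory Hopf algebras and 3-manifold invariants}, Internat. J. Math. \textbf{2} (1991), 41--66.

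\bibitem{LN1}
D.~L\'opez Neumann, \emph{Kuperberg invariants for balanced sutured 3-manifolds}, Canad. J. Math., published online 2020; arXiv:1904.05786.

\bibitem{LN2}
D.~L\'opez Neumann, \emph{Twisting Kuperberg invariants via Fox calculus and Reidemeister torsion}, Algebr. Geom. Topol. \textbf{22} (2022), 2419--2466.

\bibitem{Mil}
J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) \textbf{159} (2004), 1027--1158.

\bibitem{Tur}
V.~G. Turaev, \emph{Euler structures, nonsingular vector fields, and torsions of Reidemeister type}, Math. USSR-Izv. \textbf{34} (1990), 627--662.

\bibitem{Vir}
A.~Virelizier, \emph{Involutory Hopf group-coalgebras and flat bundles over 3-manifolds}, Fund. Math. \textbf{188} (2005), 241--270.

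\end{thebibliography}

\end{document}
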